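# A cube-root law for the resilience of Rademacher chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z\subseteq\{\pm1\}^N$ be a level set of a real polynomial of degree $d$, and let $\rho$ be its measure. We prove that the Hamming $k$-neighbourhood of $Z$ has measure at most $C_d\,\rho^{3^{-k}}$, and that this is sharp up to the constant, uniformly in $k$. This determines the worst-case resilience of Rademacher chaos of every fixed degree, and sharpens the theorems of Bandeira, Ferber and Kwan even in degree one. We also strengthen the instance-dependent theorem of Aigner-Horev, Rosenberg and Weiss, removing its decoupling hypothesis, its stable-rank-type error term and its dependence on the dimension.

## 1. Introduction

Throughout, $f$ is a real multilinear polynomial of degree at most $d$, and $x$ is uniform on $\{\pm1\}^N$. The *resilience* $\operatorname{Res}_z(x)$ is the least number of signs of $x$ that must be flipped to make $f$ equal to $z$. It is $\infty$ if $f$ omits the value $z$.

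We write $\partial_Af$ for the partial derivative in the variables of $A\subseteq[N]$, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_p$ for the $L^p$ norm. We call $f$ *decoupled* if it is a $d$-linear form in $d$ disjoint blocks of variables. Logarithms are natural unless a base is shown. Constants $c,C$ are positive and depend only on their subscripts.

### 1.1 Previous results

**Degree one.** Let $p_k(n)$ be the maximum of $\mathbb P(\operatorname{Res}_z\le k)$ over all $z$ and all linear forms with $n$ nonzero coefficients. The Erdős–Littlewood–Offord theorem gives $p_0(n)=\Theta(n^{-1/2})$. Bandeira, Ferber and Kwan [BFK] proved that $p_1(n)=\Theta(n^{-1/6})$, and that
$$p_k(n)=n^{-1/(2\cdot3^k)}\log^{O(1)}n\qquad\text{for fixed }k\ge2 .$$
They also showed that $p_k(n)$ passes from $o(1)$ to $1-o(1)$ at $k=(1+o(1))\log_3\log n$.

**Higher degree, no flips.** Suppose that $f$ has $n$ nonzero monomials of degree $d$ on pairwise disjoint sets of variables. Then
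$$\mathbb P(f=z)\le C_d\,n^{-1/2}.\tag{1}$$
This is [G, Theorem 1.1], Grebennikov's exposition of an argument found by GPT-6 Pro. Earlier, Meka, Nguyen and Vu [MNV] proved (1) up to a polylogarithmic factor, and Kwan and Sauermann [KS] proved it for $d=2$.

**Higher degree, with flips.** Here the best result we know of is due to Aigner-Horev, Rosenberg and Weiss [ARW, Theorem 1.7]. Normalise $\operatorname{Var}f=1$ and put
$$\sigma_t=\max_{|A|=t}\|\partial_Af\|_2,\qquad\text{so that}\quad 1\ge\sigma_1\ge\dots\ge\sigma_d .$$
For decoupled $f$ with blocks of size $n$, their theorem reads
$$\mathbb P(\operatorname{Res}_z\le r)\le C_d\log^{d/2}n\sum_{t=1}^dr^t\sigma_t+C_d\,\eta(f).\tag{2}$$
The term $\eta(f)$ is an explicit upper bound for the probability that the gradient of $f$ in one block has norm at most $1/2$. It is small only under a stable-rank-type condition, which fails, for instance, for the all-ones tensor. Outside the decoupled setting they treat only quadratic forms, with the loss of a fourth root. They note that their results give no worst-case estimates.

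### 1.2 New results

**Theorem 1.** For every $f$ of degree at most $d$, every $z\in\mathbb R$ and every integer $k\ge0$,
$$\mathbb P(\operatorname{Res}_z\le k)\le C_d\,\mathbb P(f=z)^{3^{-k}}.$$

There is no hypothesis on the coefficients, and $C_d$ depends on neither $k$ nor $N$.

Let $p_{k,d}(n)$ be the supremum of $\mathbb P(\operatorname{Res}_z\le k)$ over all $z$ and all $f$ satisfying the hypothesis of (1).

**Theorem 2.** For all $d,n\ge1$ and $k\ge0$,
$$c\,n^{-1/(2\cdot3^k)}\le p_{k,d}(n)\le C_d\,n^{-1/(2\cdot3^k)}.$$
Moreover, if $1\le h\le n/4$ is an integer and $k=\lceil\log_3\log n\rceil+h$, then $p_{k,d}(n)\ge1-C2^{-h}$. Both lower bounds are attained by decoupled forms with exactly $n$ nonzero coefficients.

Thus in every fixed degree the worst-case resilience is $\log_3\log n+O(1)$ in probability. Also, $p_{k,d}(n)\to0$ if and only if $\log_3\log n-k\to\infty$. For $d=1$, this removes the polylogarithmic factor in [BFK] and replaces their error $o(\log\log n)$ by a bounded one.

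To state the improvement of (2), put
$$\Gamma_r=\sum_{t=1}^d\ \min_{1\le s\le t}\ r^{(t+s)/2}\,\sigma_s\log^{(d-t)/2}(e/\sigma_s),$$
where a term with $\sigma_s=0$ is read as $0$.

**Theorem 3.** Let $f$ have degree at most $d$ and variance $1$. Let $r\ge1$ be an integer with $\Gamma_r\le1$, and let $z\in\mathbb R$.

* **(a)** For every $a\in(0,1]$, $\ \mathbb P(\operatorname{Res}_z\le r)\le C_d\Gamma_r/a+\mathbb P(|\nabla f|<a)$.
* **(b)** $\mathbb P(\operatorname{Res}_z\le r)\le C_d\,\Gamma_r^{1/d}\sqrt{\log(e/\Gamma_r)}$.
* **(c)** If $f$ is decoupled, then $\mathbb P(\operatorname{Res}_z\le r)\le C_d\,\Gamma_r\log^{d-1}(e/\Gamma_r)$.

In the setting of (2) we have $\sigma_t\ge n^{-t/2}$. Choosing $s=t$ therefore gives
$$\Gamma_r\le C_d\log^{(d-1)/2}n\sum_t r^t\sigma_t.$$
So (a) with $a=1/2$ implies (2), with a smaller first term, and it holds for all polynomials. Parts (b) and (c) show that no stable-rank-type condition is needed.

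**Corollary 4.** Fix $d$, and let $\tau=\sigma_1^2$ be the largest influence of $f$, where $\operatorname{Var}f=1$. If $1\le r=o(\tau^{-1/(d+1)})$, then $\sup_z\mathbb P(\operatorname{Res}_z\le r)\to0$.

The exponent $1/(d+1)$ here and the exponent $1/d$ in (b) are optimal (§6.4). We have not optimised the logarithms in Theorem 3 or the dependence of constants on $d$.

### 1.3 Tools and credits

We use the Gotsman–Linial bound, proved by OpenAI [O]. Write $x^S$ for $x$ with the signs in $S$ flipped, and $x^i=x^{\{i\}}$. If $p$ has degree at most $D$ on $\{\pm1\}^m$ and $h=\mathbf 1_{\{p>0\}}$, then
$$\sum_{i=1}^m\mathbb P\big(h(x)\ne h(x^i)\big)\le8D\sqrt m.\tag{3}$$
Since this result is recent, the appendix includes a proof.

We also use two standard forms of hypercontractivity [OD, Chapters 9–10]:

* If $F$ is a polynomial of degree at most $j$ with values in a Euclidean space, then $\|F\|_p\le p^{j/2}\|F\|_2$ for $p\ge2$. The vector case follows from the scalar case by Minkowski's inequality in $L^{p/2}$.
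* If $g$ is a real polynomial of degree at most $d$ in independent Bernoulli($\theta$) variables, then $\mathbb Eg^4\le C_{d,\theta}(\mathbb Eg^2)^2$.

The recursion on $k$ and the layered construction in §5 are modelled on [BFK]. Proposition 7 is a discrete relative of Kane's strong anticoncentration [K]. We also borrow the sprinkling argument of Bollobás and Thomason, Peres's random partition argument, and the notion of a spread family [ALWZ] with the usual second-moment planting estimate. The main new step is Lemma 8.

## 2. Local oscillation

With $x_A=\prod_{i\in A}x_i$, Taylor's formula reads
$$f(x^S)=\sum_{A\subseteq S}(-2)^{|A|}x_A\,\partial_Af(x).\tag{4}$$
Let $J_q\subseteq[N]$ contain each element independently with probability $q$. Define
$$\nu_x(U)=\Big(\sum_{\emptyset\ne A\subseteq U}\partial_Af(x)^2\Big)^{1/2},\qquad
\omega(x,q)=\min\{\lambda\ge0:\ \mathbb P(\nu_x(J_q)\le\lambda)\ge\tfrac12\}.$$
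The function $\nu_x$ is monotone in $U$, so $\omega(x,q)$ is nondecreasing in $q$. Since $\omega(x,q)$ is the least median,

* $\mathbb P(\nu_x(J_q)\ge\omega(x,q))\ge\frac12$;
* if $\mathbb P(\nu_x(J_q)\ge\lambda)>\frac12$, then $\omega(x,q)\ge\lambda$.

Neither $\nu$ nor $\omega$ changes when a constant is added to $f$.

**Lemma 5 (thinning).** For every $x$, every $q\in(0,1]$ and every integer $K\ge4$,
$$\mathbb P\big(\nu_x(J_{q/K^4})>\omega(x,q)/K\big)\le2/K .$$
In particular, $\omega(x,q/K^4)\le\omega(x,q)/K$.

*Proof.* Write $\omega=\omega(x,q)$ and $\pi=\mathbb P(\nu_x(J_{q/K})>\omega)$. A union of $K$ independent copies of $J_{q/K}$ has density at most $q$. Monotonicity gives $\frac12\le(1-\pi)^K$, so $\pi\le1/K$.

Now keep each element of $J_{q/K}$ with probability $K^{-3}$. In conditional expectation this multiplies $\nu_x^2$ by at most $K^{-3}$. So if $\nu_x(J_{q/K})\le\omega$, Markov's inequality shows that the new value exceeds $\omega/K$ with probability at most $1/K$. ∎

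## 3. The value usually exceeds the local oscillation

**Lemma 6.** Let $g$ have degree at most $d$ on $\{\pm1\}^m$, let $\theta\in(0,1]$, and put $\kappa_d=2^d-1$. With probability at least $1-C_{d,\theta}/\sqrt m$, fewer than $\theta m$ indices $i$ satisfy $|\partial_ig(x)|>\kappa_d|g(x)|$.

*Proof.* We use induction on $d$. For $d=0$ no index qualifies. For $d\ge1$, let $h_j$ be the indicator of $(\partial_jg)^2-\kappa_d^2g^2>0$.

Suppose that at least $\theta m$ indices qualify at $x$. Then at least $\theta^2m^2/2$ ordered pairs $(i,j)$, with $i=j$ allowed, satisfy
$$|\partial_ig(x)|\ge|\partial_jg(x)|>\kappa_d|g(x)|.$$
Each such pair satisfies one of
$$\text{(i) }\ |\partial_i\partial_jg(x)|>\kappa_{d-1}|\partial_jg(x)|,\qquad\qquad\text{(ii) }\ h_j(x)\ne h_j(x^i).$$
Indeed, if (i) fails, then $|\partial_jg(x^i)|\le(1+2\kappa_{d-1})|\partial_jg(x)|=\kappa_d|\partial_jg(x)|$. Also $|g(x^i)|\ge2|\partial_ig(x)|-|g(x)|\ge|\partial_jg(x)|$. Hence $h_j(x^i)=0$, while $h_j(x)=1$.

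So one of (i) and (ii) holds for at least $\theta^2m^2/4$ pairs. For (ii), this has probability at most $64d/(\theta^2\sqrt m)$, by (3) and Markov's inequality.

For (i), there must be at least $\theta^2m/8$ indices $j$ that each have at least $\theta^2m/8$ partners $i$. By the induction hypothesis for $\partial_jg$ and Markov's inequality, this has probability at most $8\theta^{-2}C_{d-1,\theta^2/8}/\sqrt m$. ∎

**Proposition 7.** For every $q\in(0,1]$,
$$\mathbb P\big(\omega(x,q)>0\ \text{ and }\ |f(x)|\le\omega(x,q)\big)\le C_d\sqrt q .$$

*Proof.* **Step 1.** Let $U_\theta$ be a random subset of $U$ of density $\theta$. We claim that there is $\alpha=\alpha_d\in(0,1)$ such that, for all fixed $x$ and $U$,
$$\sum_{j=2}^{d+2}\mathbb P\big(|f(x^{U_{1/j}})|\ge\alpha\,\nu_x(U)\big)\ge\alpha.\tag{5}$$

Let $u\in\{0,1\}^U$ be the indicator of the flipped set. By (4), the value of $f$ after flipping is $g(u)=\sum_{A\subseteq U}g_Au_A$, where $\sum_A g_A^2\ge\nu_x(U)^2$. Expanding in the products $\prod_{i\in B}(u_i-\theta)$ gives, at density $\theta$,
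$$\mathbb Eg^2=\sum_{|B|\le d}(\theta(1-\theta))^{|B|}\,\gamma_B(\theta)^2,\qquad
\gamma_B(\theta)=\sum_{A\supseteq B}g_A\theta^{|A\setminus B|}.$$
The polynomial $\gamma_B$ has degree at most $d$, and $\gamma_B(0)=g_B$. Lagrange interpolation gives $g_B^2\le C_d\sum_{j=2}^{d+2}\gamma_B(1/j)^2$. Hence $\mathbb Eg^2\ge c_d\nu_x(U)^2$ at one of the densities $1/j$. Hypercontractivity and the Paley–Zygmund inequality now give (5).

**Step 2.** Put $\theta=\alpha/(2d+2)$, and for integers $M\ge1$ let
$$E_M=\big\{x:\ \mathbb P\big(|f(x^{J_{1/M}})|>2^{d+1}|f(x)|\big)\ge\theta\big\}.$$
We claim that $\mathbb P(E_M)\le C_d/\sqrt M$.

Assign each coordinate independently and uniformly to one of $M$ blocks $B_1,\dots,B_M$. Each block is distributed as $J_{1/M}$. Let $\mathcal A$ be the event that $|f(x^{B_i})|>2^{d+1}|f(x)|$ for at least $\theta M/2$ indices $i$. For fixed $x\in E_M$, the event $\mathcal A$ has probability at least $\theta/2$.

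Now fix the partition. Generate $x$ by taking a uniform $w\in\{\pm1\}^N$ and multiplying block $B_i$ by an independent uniform sign $v_i$. Given $w$, the value $f(x)$ is a polynomial $g(v)$ of degree at most $d$ on $\{\pm1\}^M$. If $|g(v^i)|>2^{d+1}|g(v)|$, then $|\partial_ig(v)|>\kappa_d|g(v)|$. Lemma 6 gives $\mathbb P(\mathcal A)\le C_d/\sqrt M$, and the claim follows.

**Step 3.** Fix an integer $K=K(d)\ge4$ with $\alpha K>2^{d+1}$. We may assume $q\le K^{-4}$. Put $m=\lfloor1/(qK^4)\rfloor$.

If $x$ lies in the event of the proposition, Lemma 5 gives
$$\alpha\,\omega(x,1/m)\ge\alpha K\,\omega(x,q)>2^{d+1}|f(x)|.$$
Apply (5) with $U=J_{1/m}$, which satisfies $\nu_x(U)\ge\omega(x,1/m)$ with probability at least $\frac12$. Since $U_{1/j}$ is distributed as $J_{1/(jm)}$, we get $x\in E_{jm}$ for some $2\le j\le d+2$. Step 2 finishes the proof. ∎

## 4. Proof of Theorem 1

Replacing $f$ by $f-z$, assume $z=0$. Fix $q\in(0,1]$ and put $q_0=q$. For $t\ge1$ define
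$$K_t=8\big((d+1)3^t\big)^{d+1},\qquad q_t=q_{t-1}/K_t^4,\qquad R_t=100(d+1)^4\,t/q_t .$$
For $t\ge0$, define the set of stable points
$$G_t=\{x:\ |f(x)|>\omega(x,q_t)\}.$$
Then $G_0\subseteq G_1\subseteq\cdots$, and no $G_t$ contains a zero of $f$.

By Proposition 7, most points where $f\neq0$ lie in $G_0$, so an adversary must lose stability on the way to a zero. The next lemma bounds the number of ways in which this can happen at a given point.

**Lemma 8.** Let $t\ge1$ and $y\notin G_t$. There are at most $R_t^{\,t}$ sets $S$ of size $t$ such that $y^P\in G_{t-1}$ for every nonempty $P\subseteq S$.

*Proof.* Write $R=R_t$ and $K=K_t$. Suppose that the family $\mathcal S$ of these sets has more than $R^t$ members. We will show that $y\in G_t$.

**Step 1: a spread distribution.** Choose $S_0$ maximal under inclusion subject to being contained in at least $R^{-|S_0|}|\mathcal S|$ members of $\mathcal S$. The empty set satisfies this condition. No set of size at least $t$ does, since $|\mathcal S|>R^t$.

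Let $P=S\setminus S_0$, where $S$ is a uniform member of $\mathcal S$ containing $S_0$. Then $1\le|P|\le t$ and $y^P\in G_{t-1}$. By maximality,
$$\mathbb P(B\subseteq P)\le R^{-|B|}\quad\text{for all }B\subseteq[N].\tag{6}$$

**Step 2: $P$ can be hidden in a random set.** Let $J=J_{q_t}$ be independent of $P$. The law of $J\cup P$ has density $T\mapsto\mathbb E_P[\mathbf 1_{P\subseteq T}\,q_t^{-|P|}]$ with respect to the law of $J$. With $P'$ an independent copy of $P$, the second moment of this density is
$$\mathbb E\,q_t^{-|P\cap P'|}\le\mathbb E\sum_{B\subseteq P}(q_tR)^{-|B|}\le\Big(1+\frac1{q_tR}\Big)^t\le1+\frac1{50(d+1)^4}.$$
By Cauchy–Schwarz, $J\cup P$ and $J$ are within total variation distance $\varepsilon=1/(14(d+1)^2)$.

Let $P_0,\dots,P_d$ be copies of $P$, independent of each other and of $J$. Put
$$y_\ell=y^{P_\ell},\qquad U_\ell=J\cup\bigcup_{i\ne\ell}P_i,\qquad U=J\cup\bigcup_iP_i .$$
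The set $U_\ell$ is independent of $y_\ell$. Adding the sets $P_i$ one at a time shows that its law is within $d\varepsilon$ of the law of $J$. By Lemma 5, the inequalities
$$\nu_{y_\ell}(U_\ell)\le\omega(y_\ell,q_{t-1})/K\qquad(0\le\ell\le d)\tag{7}$$
therefore all hold, except with probability at most $(d+1)(2/K+d\varepsilon)\le\frac14+\frac1{14}$.

By (6), the $P_\ell$ are pairwise disjoint except with probability at most $\binom{d+1}2t/R\le\frac1{200}$. Finally, $\nu_y(J)\ge\omega(y,q_t)$ with probability at least $\frac12$. So we can fix an outcome with all three properties.

**Step 3: using the degree.** Put
$$\lambda=\max_\ell\nu_{y_\ell}(U_\ell),\qquad a_j=\Big(\sum_{A\subseteq U,\ |A|\ge j}\partial_Af(y)^2\Big)^{1/2}.$$
Thus $a_1=\nu_y(U)$ and $a_{d+1}=0$. For $A\subseteq U\setminus P_\ell$, formula (4) applied to $\partial_Af$ gives
$$\partial_Af(y)=\partial_Af(y_\ell)-\sum_{\emptyset\ne B\subseteq P_\ell}(-2)^{|B|}y_B\,\partial_{A\cup B}f(y).$$
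Let $1\le j\le d$. By the triangle inequality, the Euclidean norm of the left side over all such $A$ with $|A|\ge j$ is at most $\lambda+(3^t-1)a_{j+1}$.

Every set of size at most $d$ misses one of the $d+1$ disjoint sets $P_\ell$. Hence
$$a_j\le(d+1)\big(\lambda+(3^t-1)a_{j+1}\big),$$
and downward induction gives $a_1\le((d+1)3^t)^d\lambda$.

Choose $\ell$ maximising $\omega(y_\ell,q_{t-1})$. By (4), (7) and the fact that $y_\ell\in G_{t-1}$,
$$|f(y_\ell)-f(y)|+\omega(y,q_t)\le(3^t-1)a_1+a_1\le K\lambda\le\omega(y_\ell,q_{t-1})<|f(y_\ell)| .$$
Therefore $|f(y)|>\omega(y,q_t)$, a contradiction. ∎

**The recursion.** Put $\rho_k=\mathbb P(\operatorname{Res}_0\le k)$ and $\rho=\rho_0$.

Suppose that $x\in G_0$ and $f(x^T)=0$ with $|T|\le k$. Choose $S\subseteq T$ minimal under inclusion subject to $x^S\notin G_{|S|}$. Such a set exists, because $T$ has this property. Put $t=|S|$ and $y=x^S$. Then $t\ge1$, $y\notin G_t$ and $\operatorname{Res}_0(y)\le k-t$. By minimality, every nonempty $P\subseteq S$ satisfies
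$$y^P=x^{S\setminus P}\in G_{t-|P|}\subseteq G_{t-1}.$$
By Lemma 8, a given pair $(t,y)$ arises from at most $R_t^{\,t}$ points $x$.

We have $R_t^{\,t}=b_tq^{-t}$, where $b_t$ does not depend on $q$ and $1\le b_t\le\exp(C_dt^3)$. Proposition 7 gives $\mathbb P(x\notin G_0)\le\rho+C_*\sqrt q$, with $C_*=C_*(d)\ge1$. So, for every $q\in(0,1]$,
$$\rho_k\le\rho+C_*\sqrt q+\sum_{t=1}^kb_t\,q^{-t}\rho_{k-t}.\tag{8}$$

**Solving it.** Define
$$\beta^2=2\sum_{t\ge1}b_t\,2^{-(3^t-2t-1)},\qquad L=2(1+C_*\beta).$$
The series converges, $\beta\ge1$, and both constants depend only on $d$. We prove $\rho_k\le L\rho^{3^{-k}}$ by induction on $k$. The cases $k=0$ and $\rho=0$ are trivial.

Put $\delta=\rho^{3^{-k}}$. We may assume $L\delta<1$, so that $\delta<\frac12$ and $\beta\delta<1$. The induction hypothesis gives $\rho_{k-t}\le L\delta^{3^t}$. Take $q=\beta^2\delta^2$ in (8). Since $3^t-2t-1\ge0$,
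$$\rho_k\le\delta+C_*\beta\delta+L\delta\sum_{t\ge1}b_t\,\beta^{-2t}\delta^{3^t-2t-1}\le\frac{L\delta}2+\frac{L\delta}2=L\delta .\qquad∎$$

## 5. Proof of Theorem 2

The upper bound follows from Theorem 1 and (1).

For the lower bounds, it suffices to construct linear forms with $n$ nonzero coefficients in independent fair bits $u_i\in\{0,1\}$. Indeed, substitute $u_i=(1+x_{1,i}\cdots x_{d,i})/2$ and absorb the constant term into $z$. This gives a decoupled form with $n$ disjoint monomials, in which any $u_i$ can be changed by one flip.

**The layers.** Given $n$, $k\ge0$ and $h\ge1$, put $e_\ell=(\ell+h)2^{\ell+2}$ and $s_k=1$. For $\ell=k,k-1,\dots,1$ define
$$m_\ell=\Big\lceil\big(n/(e_\ell s_\ell^2)\big)^{1/3}\Big\rceil,\qquad s_{\ell-1}=m_\ell s_\ell .$$
Put $Q=s_0$. For each $1\le j<m_\ell$, layer $\ell$ contains $\ell+h$ bits with coefficient $js_\ell$. Let $Y$ be the weighted sum of the bits in all layers.

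Since $(m_\ell-1)^3s_\ell^2\le n/e_\ell$, the squares of all these coefficients sum to at most $n/4$. So the layers use at most $n/4$ bits, and $\operatorname{Var}Y\le n/16$. The same inequality gives
$$Q-1=\sum_\ell(m_\ell-1)s_\ell\le\sum_\ell\sqrt{n/e_\ell}\le\sqrt n.\tag{9}$$
In the other direction, $n/s_{\ell-1}^2\le e_\ell^{2/3}(n/s_\ell^2)^{1/3}$ and $e_\ell\le h4^{\ell+1}$. Iterating,
$$n/Q^2\le n^{3^{-k}}\prod_{\ell\ge1}(h4^{\ell+1})^{2\cdot3^{-\ell}}=32h\,n^{3^{-k}}.\tag{10}$$

Let $\mathcal R$ be the random set of integers $v\in[0,Q)$ such that $Y$ can be increased by exactly $v$ with at most $k$ flips. Every integer $v\in[0,Q)$ has an expansion $v=\sum_\ell j_\ell s_\ell$ with $0\le j_\ell<m_\ell$. It lies in $\mathcal R$ provided that, whenever $j_\ell\ne0$, some bit of layer $\ell$ with coefficient $j_\ell s_\ell$ equals $0$. Hence
$$\mathbb P(v\notin\mathcal R)\le\sum_{\ell\ge1}2^{-\ell-h}=2^{-h}.\tag{11}$$

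**First lower bound.** Take $h=3$. Add bits with coefficient $1$ until there are $n$ bits in all, and let $B$ be their sum. Put $z=\lfloor\mathbb E(Y+B)\rfloor$. If $z-Y-B\in\mathcal R$, then $\operatorname{Res}_z\le k$.

By (11) and the inequalities of Markov and Chebyshev, with probability at least $\frac12$ we have both $|\mathcal R|\ge Q/2$ and $|Y-\mathbb EY|\le\sqrt n$. Fix such an outcome of the layers. By (9), there are at least $Q/2$ successful values of $B$, all within $2\sqrt n+1$ of $\mathbb EB$.

The variable $B$ is binomial with between $3n/4$ and $n$ trials. So once $n$ exceeds an absolute constant, each successful value has probability at least $c/\sqrt n$. By (10),
$$\mathbb P(\operatorname{Res}_z\le k)\ge cQ/(4\sqrt n)\ge c'\,n^{-1/(2\cdot3^k)}.$$
For bounded $n$, the trivial bound $2^{-n}$ suffices.

**Second lower bound.** Use $k_0=\lceil\log_3\log n\rceil$ layers, so that $n/Q^2\le32eh$ by (10). Add $h$ bits with coefficients $Q,2Q,\dots,2^{h-1}Q$. Fill up to $n$ bits with coefficient $1$, and let $B$ be the sum of these filler bits. There are at least $n/2$ of them. Put
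$$z=\lfloor\mathbb E(Y+B)\rfloor+2^{h-1}Q,\qquad V=z-Y-B .$$
If $0\le V<2^hQ$ and $(V\bmod Q)\in\mathcal R$, then $\operatorname{Res}_z\le k_0+h$.

By Chebyshev's inequality, the first condition fails with probability at most $Ch4^{-h}$. The law of $B$ is unimodal with atoms at most $C/\sqrt n$. So each residue class modulo $Q$ has probability at most $1/Q+2C/\sqrt n\le C'/Q$, using (9). Conditioning on the layers and using (11), the second condition fails with probability at most $C'2^{-h}$. ∎

## 6. Proof of Theorem 3

Write $\Gamma=\Gamma_r$. The term $t=1$ shows that $\sigma_1\le\sigma_1\log^{(d-1)/2}(e/\sigma_1)\le\Gamma\le1$.

### 6.1 The effect of $r$ flips

**Lemma 9.** Let $(F_B)$ be a finite family of Euclidean-valued polynomials of degree at most $j\le d$. Suppose that $\|F_B\|_2\le2^d\sigma$ for all $B$ and that $\sum_B\|F_B\|_2^2\le4^d$, where $0<\sigma\le1$. Then, with probability at least $1-\sigma^2$,
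$$\max_B|F_B(x)|\le C_d\,\sigma\log^{j/2}(e/\sigma).$$

*Proof.* Let $p=2\log(e/\sigma)$, so that $\sigma^{-2}\le e^p$. By hypercontractivity,
$$\mathbb E\max_B|F_B|^p\le p^{jp/2}\sum_B\|F_B\|_2^p\le p^{jp/2}2^{dp}\sigma^{p-2}\le(e2^dp^{j/2}\sigma)^p .$$
So the maximum exceeds $e^22^dp^{j/2}\sigma$ with probability at most $e^{-p}\le\sigma^2$. ∎

For each $t$, let $s\le t$ attain the minimum in the definition of $\Gamma$. If $\sigma_s=0$, all derivatives of order $t$ vanish. Otherwise, for $|B|=s$, put $F_B=(\partial_Af)_{A\supseteq B,\,|A|=t}$. By Parseval's identity, Lemma 9 applies with $\sigma=\sigma_s$ and $j=d-t$. For $|S|\le r$, Cauchy–Schwarz gives
$$\sum_{A\subseteq S,\,|A|=t}|\partial_Af(x)|\le\sum_{B\subseteq S,\,|B|=s}r^{(t-s)/2}|F_B(x)|\le r^{(t+s)/2}\max_B|F_B(x)| .$$

Lemma 9 also applies to the family $F_i=(\partial_Af)_{A\ni i}$, with $\sigma=\sigma_1$ and $j=d-1$. Together with (4), these bounds show the following. For $\lambda=C_d\Gamma$, with probability at least $1-(d+1)\Gamma^2$,
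$$\max_{|S|\le r}|f(x^S)-f(x)|\le\lambda\qquad\text{and}\qquad\max_i\sum_{A\ni i}\partial_Af(x)^2\le\lambda^2.\tag{12}$$
Under (12), $\operatorname{Res}_z(x)\le r$ implies $|f(x)-z|\le\lambda$.

### 6.2 Parts (a) and (b)

For $1\le b\le d$, let $W_b(x)=\sum_{1\le|A|\le b}\partial_Af(x)^2$. We claim that for $a\in(0,1]$,
$$\mathbb P(\operatorname{Res}_z\le r)\le C_d(\Gamma/a)^{1/b}+\mathbb P(W_b<a^2).\tag{13}$$

Put $q=(16d\lambda^2/a^2)^{1/b}$. If $q>1$, the claim is trivial. Otherwise fix $x$ satisfying (12) and $W:=W_b(x)\ge a^2$. Write $w_A=\partial_Af(x)^2$ and
$$X=\sum_{1\le|A|\le b}\mathbf 1_{A\subseteq J_q}\,q^{-|A|}w_A .$$
Then $\mathbb EX=W$. Summing over sets of size at most $b$,
$$\operatorname{Var}X\le q^{-b}\sum_{A\cap B\ne\emptyset}w_Aw_B\le q^{-b}d\lambda^2W\le W^2/16 .$$
So with probability at least $\frac34$ we have $\nu_x(J_q)^2\ge q^bX\ge q^ba^2/2\ge\lambda^2$. Hence $\omega(x,q)\ge\lambda>0$. Proposition 7, applied to $f-z$, now gives (13).

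The case $b=1$ of (13) is part (a).

For (b), put $p=2\log(e/\Gamma)$ and $L=2ed2^d\sqrt p$. Let $f_s$ be the homogeneous part of $f$ of degree $s$. Choose $t\in\{1,\dots,d\}$ maximising $L^t\|f_t\|_2$. Then
$$\|f_t\|_2\ge d^{-1/2}L^{1-d},\qquad\|f_s\|_2\le L^{t-s}\|f_t\|_2\quad(s>t).$$
The vector $(\partial_Af)_{|A|=t}$ is the sum of a constant vector of norm $\|f_t\|_2$ and the remainder $\sum_{s>t}(\partial_Af_s)_{|A|=t}$. By hypercontractivity, the $L^p$ norm of the remainder is at most
$$\sum_{s>t}2^dp^{(s-t)/2}\|f_s\|_2\le\|f_t\|_2/(2e).$$
So, except with probability $e^{-p}\le\Gamma^2$, we have $W_d^{1/2}\ge\|f_t\|_2/2\ge c_dp^{-(d-1)/2}$. Part (b) follows from (13) with $b=d$ and $a=c_dp^{-(d-1)/2}$.

### 6.3 Part (c)

We use a standard Esseen–Halász type estimate. Let $v_i$ be Euclidean vectors with $|v_i|\le u$ and $\sum_i|v_i|^2=V^2>0$. Then for independent uniform signs $\xi_i$ and any vector $w$,
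$$\mathbb P\Big(\Big|\sum_i\xi_iv_i-w\Big|\le u\Big)\le Cu/V.\tag{14}$$

To prove it, bound the indicator of the ball by $e^{1/2}e^{-|\cdot|^2/(2u^2)}$. With $\gamma$ a standard Gaussian vector, the probability is then at most $e^{1/2}\,\mathbb E\prod_i|\cos(\langle\gamma,v_i\rangle/u)|$. Discard zero vectors and apply Hölder's inequality with exponents $p_i=V^2/|v_i|^2$. Modulo $\pi$, the variable $\langle\gamma,v_i\rangle/u$ has density at most $Cu/|v_i|$. Also $\int_0^\pi|\cos|^{p_i}\le C/\sqrt{p_i}$. So each $p_i$-th moment is at most $Cu/V$, which proves (14).

Now let $f$ be decoupled, with blocks $\xi_1,\dots,\xi_d$. Let $T_j$ be its coefficient tensor contracted with $\xi_{j+1},\dots,\xi_d$, and let $v_{j,i}$ be the slices of $T_j$ in its $j$-th mode. Then
$$T_{j-1}=\sum_i(\xi_j)_i\,v_{j,i},\qquad\sum_i|v_{j,i}|^2=|T_j|^2,\qquad|T_d|=1,\qquad T_0=f .$$
Put $V_j=|T_j|$ for $j\ge1$, and $V_0=|f-z|$.

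Let $\mathcal E_j$ be the event that $|v_{j',i}|\le\lambda$ for all $j'\ge j$ and all $i$. It depends only on $\xi_{j+1},\dots,\xi_d$. We have $\|v_{j,i}\|_2\le\sigma_1$ and $\sum_i\|v_{j,i}\|_2^2=1$. So, after enlarging the constant in $\lambda$, Lemma 9 gives $\mathbb P(\mathcal E_1^c)\le d\Gamma^2$. We may assume $\lambda\le1$, since otherwise (c) is trivial.

For $0\le j<d$ and $u\ge\lambda$, put $\phi_j(u)=\mathbb P(V_j\le u,\ \mathcal E_{j+1})$. By (14), $\phi_{d-1}(u)\le Cu$. For $1\le j<d$, conditioning on $\xi_{j+1},\dots,\xi_d$ and applying (14) gives
$$\phi_{j-1}(u)\le C\,\mathbb E\big[\min(1,u/V_j)\mathbf 1_{\mathcal E_{j+1}}\big]=Cu\int_u^\infty\phi_j(v)\,\frac{dv}{v^2}.$$
By induction, $\phi_{d-i}(u)\le C_du\log^{i-1}(e/u)$ for $\lambda\le u\le1$. Take $i=d$ and $u=\lambda$, and combine with (12). ∎

### 6.4 Corollary 4 and optimality

Choosing $s=1$ in every term gives
$$\Gamma_r\le d\,\sigma_1\max\{r,\log(e/\sigma_1)\}^{(d+1)/2}.\tag{15}$$
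Under the hypothesis of Corollary 4 this tends to $0$, so the corollary follows from Theorem 3(b).

**The exponent $1/(d+1)$.** We use a block-diagonal tensor of the kind studied in [ARW]. Let $w=2v$ be a large even integer, and let
$$f=\sum_{b=1}^{w^d}\prod_{j=1}^dX_{b,j},$$
where the $X_{b,j}$ are sums of disjoint sets of $w$ signs. Then $\operatorname{Var}f=w^{2d}$, and after normalisation $\tau=w^{-(d+1)}$.

Fix an integer $K\ge1$ and set aside $d+K$ summands. With probability at least $1-K^{-2}$, the others add up to $2^dm$ for an integer $m$ with $|m|\le Kv^d$. Expanding in base $v$, we can write $-m$ as a sum of $d+K$ products of $d$ integers from $[-v,v]$. Each $X_{b,j}/2$ can be set to any such integer with at most $w$ flips. Hence
$$\mathbb P\big(\operatorname{Res}_0\le d(d+K)\,\tau^{-1/(d+1)}\big)\ge1-K^{-2}.$$

**The exponent $1/d$.** Let $d\ge2$ and $r=\lceil\frac{d-1}2\log_2n\rceil$. Let $f$ be the multilinear polynomial that agrees on the cube with
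$$(x_1+\dots+x_n)^d-\sum_{j=0}^{r-1}2^j\,\frac{1+y_j}2 .$$
Its variance has order $n^d$, and after normalisation $\sigma_1=O_d(n^{-1/2})$. So $\Gamma_r\le n^{-1/2+o(1)}$ by (15). On the other hand, $\operatorname{Res}_0\le r$ whenever $0\le\sum_ix_i<2^{r/d}$, and this event has probability at least $c_dn^{-1/(2d)}$. For $d=1$, take the all-ones form and $r=1$.

## Appendix. Proof of (3)

The result and the method are due to [O]; we claim no novelty here.

Subtracting a small constant, assume that $p$ never vanishes on the cube. Assume also $D\le\sqrt m$, since otherwise (3) is trivial. Let $I$ denote the left side of (3).

Give functions on the cube the counting inner product. Let $\mathcal W_a=\{\sqrt{|p|}\,u:\deg u\le a\}$, and let $E_a$ be the orthogonal projection onto $\mathcal W_a\ominus\mathcal W_{a-1}$. It has rank $\binom ma$. Put $M=\sum_a(a-\frac m2)E_a$.

Let $\mu_0,\mu_1,\mu_2$ be the sums of $2^{-m}M_{xy}^2$ over ordered pairs at Hamming distance $0$, $1$ and at least $2$, respectively. Then $\mu_0+\mu_1+\mu_2=m/4$. Let $\mu_*$ be the part of $\mu_1$ coming from pairs with $h(x)\ne h(y)$.

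The operator $X_j$ of multiplication by $x_j$ is self-adjoint and maps $\mathcal W_a$ into $\mathcal W_{a+1}$. So $E_aX_jE_b=0$ when $|a-b|>1$. With $U=e^{i\pi M/2}$, this gives
$$2i[M,X_j]=UX_jU^{-1}-U^{-1}X_jU,$$
and hence $\|[M,X_j]\|\le1$. Looking at one row, $\sum_{y:\,y_j\ne x_j}M_{xy}^2\le\frac14$. Summing over $j$ gives $\mu_1+2\mu_2\le m/4$, that is, $\mu_2\le\mu_0$. Since $M_{xy}^2\le\frac14$ for all neighbours $x,y$,
$$I/4-\mu_*\le m/4-\mu_1\le2\mu_0,\qquad\text{so}\qquad I\le8(\mu_0+\mu_*).$$

Let $H$ be multiplication by $x_1\cdots x_m\operatorname{sgn}p(x)$. Parity is orthogonal to all polynomials of degree less than $m$, so $E_aHE_b=0$ when $a+b+D<m$.

Let $(Y,Y')$ equal $(a-\frac m2,\frac m2-b)$ with probability $2^{-m}\|E_aHE_b\|_{HS}^2$. Since $H$ is orthogonal, both marginals are centred $\mathrm{Bin}(m,\frac12)$ laws. Also $Y+D\ge Y'$. The function defining $H$ takes equal values on every pair counted in $\mu_0+\mu_*$, so
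$$4(\mu_0+\mu_*)\le2^{-m}\|HM+MH\|_{HS}^2=\mathbb E(Y-Y')^2 .$$

For $u\ge v$ we have $(u-v)^2\le2(u|u|-v|v|)$. As $Y$ and $Y'$ have the same law,
$$\mathbb E(Y-Y')^2+D^2=\mathbb E(Y+D-Y')^2\le2\,\mathbb E\big[(Y+D)|Y+D|-Y|Y|\big]\le2D\sqrt m+2D^2 .$$
Thus $\mathbb E(Y-Y')^2\le3D\sqrt m$, and (3) follows. ∎
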